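\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\title{Estimands and power in clinical trials: sharp efficiency bounds for marginal features of survival, competing risks and multistate processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Primary analyses of randomized trials are increasingly expected to compare a feature defined separately in each arm, such as a restricted mean, a quantile or a cumulative incidence. We determine the exact worst-case cost of this requirement. Suppose that treatment multiplies one transition intensity and that the baseline intensities are unknown. Over all features and all tests valid for them, the best efficiency that can be guaranteed relative to the log-rank test is $0.648$ for survival data, $1/4$ for a competing risk, and $0$ for a transition out of an intermediate state. We give the exact constants under loss to follow-up and under the Fine-Gray model, together with estimands and tests that attain them. For competing risks with complete follow-up, an optimal feature is the time at which the cumulative incidence equals the event-free survival probability. No feature of the cumulative incidence function alone has positive guaranteed efficiency against proportional intensities. Any test that exceeds the bounds declares each member of some cycle of treatments superior to the one before, with probability near one.
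\end{abstract}

\section{Introduction}
Trials in oncology and cardiology follow patients through several disease states, and the protocol must reduce this history to one comparison. Power calculations usually assume that treatment multiplies a hazard or transition intensity, in which case the log-rank test is asymptotically optimal. Hazard ratios, however, are difficult to interpret causally \citep{Hernan2010,Aalen2015}, and under misspecification their limits depend on the censoring distribution \citep{Struthers1986}. \citet{Buehler2022} therefore ask that an estimand express a difference between the arms in a marginal feature of the process. \citet{Buehler2024} examine cumulative incidence function (CIF) regression from this standpoint. They compute the limits of the estimators of \citet{Fine1999} and \citet{Scheike2008} under proportional intensities, show that robust Wald tests hold their level when the two CIFs are equal, and argue that the primary test should be tied to the estimand.

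How much power must be given up to follow this advice? Existing answers concern particular features. \citet{Tian2018} compare the restricted mean survival time with the hazard ratio, \citet{Uno2023} propose the average hazard, and \citet{Meng2026} derive the relative efficiencies of all three for specified baselines and designs. Such comparisons leave open whether some better feature could match the log-rank test at every baseline. A separate literature shows that rank tests and win ratios can order treatments cyclically \citep{Brown2002,Gillen2007,Demler2023}. The closest work there is that of \citet{Lumley2016}, who relate transitivity of a test to its being a test for a one-sample summary. To our knowledge no efficiency bound over all such summaries has been given.

We obtain this bound, and show that it is attained, for an effect on any single transition of a progressive multistate process and for the Fine-Gray model. The upper bounds assume no smoothness, invariance or linearity of the feature, and no particular form for the test. The optimal features are generalized quantiles. The number $0.648$ is classical as the efficiency of the best single inspection time for an exponential sample \citep{Kulldorff1961}. What is new is that no functional of the whole distribution can guarantee more. Our proofs construct closed paths of processes along which treatment always appears to be working. This idea is analogous to the fact in relativity that a closed timelike curve rules out a global time function \citep{Hawking1969}.

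Section~\ref{sec2} defines marginal estimands and their efficiency, and Section~\ref{sec3} states the bounds. Section~\ref{sec4} gives the optimal tests, describes what happens to tests that exceed the bounds, and draws implications for design. Section~\ref{sec5} discusses limitations. The upper bounds are proved in Appendix~\ref{appA} and their attainment in Appendix~\ref{appB}.

\section{Marginal process features and their efficiency}\label{sec2}
\subsection{Notation and multistate processes}
Consider a finite multistate diagram with no cycles, in which every state can be reached from the initial state $0$. A \emph{law} $P$ is that of a Markov process $\{Z(t),0\le t\le\tau\}$ on this diagram with $Z(0)=0$, intensities $\lambda_{kl}(t)$ and cumulative intensities $\Lambda_{kl}(t)$. One transition is designated the \emph{target} of treatment. Let $T$ be the exit time from state $0$ and $S(t)=P(T>t)$. When the target leaves state $0$ we label it $0\to1$, merge any other exits from $0$ into a competing event of type $2$, and write
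\[
N_1(t)=\one\{T\le t,\ Z(T)=1\},\qquad F_k(t)=P\{T\le t,\ Z(T)=k\},\qquad \Gamma(t)=-\log\{1-F_1(t)\}.
\]

A trial has $n_0$ control patients with law $P_0$ and $n_1$ experimental patients with law $P_1$, all independent, where $n=n_0+n_1$ and $n_j/n\to\pi_j\in(0,1)$. Each patient is followed until the earlier of $\tau$ and an independent withdrawal time $C_r$ with survivor function $G$. For a given $g\in(0,1]$ we assume that $G$ belongs to $\cG_g=\{G:G(\tau)\ge g\}$, so $g=1$ means complete follow-up. Let $I(P,G)$ be the probability that a patient is observed to make the target transition. Finally, let $\cP_\varepsilon$ be the set of laws for which $\sum_{k,l}\Lambda_{kl}(\tau)\le1/\varepsilon$ and the target transition occurs by time $\tau$ with probability at least $\varepsilon$.

\subsection{Valid tests and guaranteed efficiency}
A \emph{marginal feature} is any map $\phi$ from laws to a totally ordered set, with larger values preferred. Differences or ratios of restricted means, quantiles, average hazards, state occupancy probabilities and expected utilities all order the two arms by such a map. Our definition is broader than that of \citet{Buehler2022}, since it admits every functional of the law in one arm. This only strengthens the upper bounds.

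A \emph{test} is a sequence of possibly randomized decision rules based on all the observed data. Write $\Psi_n(P_0,P_1,G)$ for the probability that it declares the experimental treatment superior. Fix a level $\omega\in(0,1)$ and let $z=\Phi^{-1}(1-\omega)$. The test is \emph{valid for} $\phi$ if, for every $\varepsilon>0$,
\begin{equation}\label{valid}
\limsup_{n\to\infty}\ \sup\bigl\{\Psi_n(P_0,P_1,G):\ P_0,P_1\in\cP_\varepsilon,\ \phi(P_1)\le\phi(P_0),\ G\in\cG_g\bigr\}\le\omega .
\end{equation}
Thus rejection supports the claim that the feature has improved, whether or not a regression model holds.

We consider two kinds of local alternative, each indexed by $h>0$:
\begin{itemize}
\item[(I)] $P_1$ is obtained from $P_0$ by multiplying the target intensity by $\exp(-h/\sqrt n)$;
\item[(F)] in a competing risks process, $\Gamma$ under $P_1$ equals $\exp(-h/\sqrt n)$ times $\Gamma$ under $P_0$, and $F_2$ is unrestricted.
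\end{itemize}
Alternative (F) is the Fine-Gray model. Under (I), the log-rank test for the target transition has approximate power $\Phi(h\sqrt{\pi_0\pi_1I}-z)$. This gives the sample size formula of \citet{Schoenfeld1981}, and the same expression underlies that of \citet{Latouche2004} for (F). We say that a test has \emph{efficiency} $\theta>0$ if, for all $h>0$ and $\varepsilon>0$,
\begin{equation}\label{eff}
\liminf_{n\to\infty}\ \inf\Bigl[\Psi_n(P_0,P_1,G)-\Phi\bigl(h\sqrt{\theta\,\pi_0\pi_1I(P_0,G)}-z\bigr)\Bigr]\ge0 .
\end{equation}
The infimum is over $G\in\cG_g$ and all alternatives of the stated kind with $P_0,P_1\in\cP_\varepsilon$.

Let $\theta^\star$ be the supremum of $\theta$ over all features and all tests valid for them, with $\theta^\star=0$ if no positive $\theta$ is possible. Then $1/\theta^\star$ is the smallest factor by which the standard sample size must be multiplied to guarantee the planned power for a marginal estimand. When we restrict the class of laws or of censoring distributions, we do so in both (\ref{valid}) and (\ref{eff}).

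\section{Sharp bounds on the efficiency of marginal estimands}\label{sec3}
\subsection{Effects on a transition intensity}
Define
\begin{equation}\label{constants}
\theta_1(g)=\max_{x\ge\log(1+g)}\frac{g\,x^2}{\bigl(\sqrt{e^x-g}-1+g\bigr)^2},
\qquad
\theta_2(g)=\frac{4g}{(1+\sqrt g)^4},
\end{equation}
and let $x_g$ be a maximizer in the first expression. With complete follow-up, $\theta_1(1)=\max_x x^2/(e^x-1)\approx0.648$, $x_1\approx1.594$ and $\theta_2(1)=1/4$.

\begin{theorem}\label{thm1}
Consider alternatives (I).
\begin{enumerate}
\item If the target is the only transition out of state $0$, then $\theta^\star=\theta_1(g)$. This is attained by the time at which $F_1(t)$ reaches $1-e^{-x_g}$.
\item If the target is one of two or more transitions out of state $0$, then $\theta^\star=\theta_2(g)$. This is attained by the time at which $F_1(t)/S(t)$ reaches $\sqrt g$.
\item If the target starts from any other state, then $\theta^\star=0$.
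\end{enumerate}
In parts 1 and 2, laws that do not reach the threshold by time $\tau$ are ranked above those that do. Among themselves they are ranked by $F_1(\tau)$ and $F_1(\tau)/S(\tau)$ respectively, with smaller values preferred.
\end{theorem}

For survival data with complete follow-up, the optimal feature is therefore approximately the 80th percentile. In an illness-death process, part 2 applies to an effect on the non-fatal event and part 3 to an effect on mortality after that event.

The feature in part 2 has a further useful property. A concern emphasized by \citet{Buehler2024} is that a treatment can lower $F_1$ merely by raising the intensity of the competing event. Writing $\Lambda=-\log S$, we have
\[
\frac{F_1(t)}{S(t)}=\int_0^t\exp\{\Lambda(t)-\Lambda(u)\}\,d\Lambda_{01}(u),
\]
which is nondecreasing in both intensities. Raising either intensity can therefore never improve this feature. The ratio itself is the quantity modelled in multinomial logistic regression for competing risks \citep{Gerds2012}.

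\subsection{Cumulative incidence function regression}
The next result concerns the Fine-Gray model, the use of a planning value for the event probability, and estimands based on the CIF alone. For $a\in(0,1)$ let $L=-\log(1-a)$ and
\begin{equation}\label{theta3}
\theta_3(a)=\frac1a\max_{0<x<L}\Bigl\{\frac{x^2}{e^x-1}+\frac{(L-x)^2}{e^L-e^x}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm2}
Consider a competing risks process.
\begin{enumerate}
\item Under alternatives (F), $\theta^\star=\theta_1(g)$. This is attained by the feature in part 1 of Theorem~\ref{thm1}.
\item Under alternatives (F), let $g=1$ and restrict the laws to $|F_1(\tau)-a|\le\eta$. Then $\theta^\star\le\theta_3(a)$ for every $\eta>0$, and $\theta^\star\to\theta_3(a)$ as $\eta\to0$. The same holds for survival data under (I).
\item Under alternatives (I), if $\phi$ depends on the law only through the function $F_1$, then no test valid for $\phi$ has positive efficiency.
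\end{enumerate}
\end{theorem}

Part 3 applies to every summary of the CIF, including its value at a fixed time, its integral and its quantiles. By Theorem~\ref{thm1}, a positive guarantee is recovered once the feature may also involve $S$.

\subsection{Local behaviour}
The bounds above are worst cases over large classes. Some loss remains, however, even when the design is known and the baseline is almost known.

\begin{theorem}\label{thm3}
Let the target leave state $0$, and fix $G\in\cG_g$, a law $P^\circ\in\cP_\varepsilon$ and $\eta>0$. Restrict attention to this $G$ and to laws obtained from $P^\circ$ by multiplying its target intensity by a function with values in $[e^{-\eta},e^\eta]$. Then $\theta^\star<1$ under alternatives (I).
\end{theorem}

\section{Testing treatment effects on marginal features}\label{sec4}
\subsection{Tests that attain the bounds}\label{sec4.1}
Each optimal feature is the first zero of a monotone estimating function $\mu_P(r)=\E_P(\xi_r)$. Given $c^\star>0$, let
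\[
(t_r,c_r)=
\begin{cases}
(r,\ c^\star), & 0\le r\le\tau,\\
(\tau,\ c^\star(\tau+1-r)), & \tau\le r\le\tau+1,
\end{cases}
\]
and define
\begin{align}
\xi_r&=N_1(t_r)-c_r\{1-N_1(t_r)\}, & c^\star&=e^{x_g}-1,\label{fam1}\\
\xi_r&=N_1(t_r)-c_r\one(T>t_r), & c^\star&=\sqrt g.\label{fam2}
\end{align}
These give the features in parts 1 and 2 of Theorem~\ref{thm1}.

For part 2 of Theorem~\ref{thm2}, let $x$ be a maximizer in (\ref{theta3}) and let $E$ be a standard exponential variable. Let $\zeta_1>\zeta_2>\zeta_3$ be the conditional means of the score $\one(E\le L)-\min(E,L)$ given $E\le x$, $x<E\le L$ and $E>L$. We use
\begin{equation}\label{fam3}
\xi_r=\zeta_1N_1(r)+\zeta_2\{N_1(\tau)-N_1(r)\}+\zeta_3\{1-N_1(\tau)\},\qquad 0\le r\le\tau .
\end{equation}
In each family $\xi_r$ is bounded and nondecreasing in $r$, and $\mu_P$ is continuous. Moreover $\mu_P$ is negative at the left endpoint and nonnegative at the right, provided in (\ref{fam3}) that $\eta$ is small. We set $\phi(P)=\min\{r:\mu_P(r)=0\}$.

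For a function $\xi$ of the first transition, let $\xi(u,k)$ be its value when state $0$ is left for state $k$ at time $u$. Put $m(u)=\E(\xi\mid T>u)$ and
\begin{equation}\label{V}
V(\xi)=\sum_k\int_0^\tau\{\xi(u,k)-m(u)\}^2\,\frac{dF_k(u)}{G(u)} .
\end{equation}
In arm $j$, let $\widehat\mu_j(r)$ and $\widehat V_j(r)$ be the estimates of $\mu_{P_j}(r)$ and $V(\xi_r)$ obtained by substituting the Aalen-Johansen estimates. Here $G(u)$ is estimated by $Y(u)/\{n_j\widehat S(u^-)\}$, where $Y(u)$ is the number at risk in state $0$. Let $\widehat J=\{r:|\widehat\mu_0(r)|\le n^{-1/3}\}$. We declare superiority if $\widehat J$ is nonempty, both arms have patients at risk at $\tau$, and
\begin{equation}\label{test}
\widehat\mu_0(r)-\widehat\mu_1(r)>z\bigl\{\widehat V_0(r)/n_0+\widehat V_1(r)/n_1\bigr\}^{1/2}\quad\text{for every } r\in\widehat J .
\end{equation}
Requiring significance throughout a confidence set for the unknown threshold time follows \citet{Berger1994}. It avoids density estimation and remains valid when the curves have flat stretches.

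\begin{theorem}\label{thm4}
For each of the three families, the test (\ref{test}) is valid for $\phi$. With (\ref{fam1}) it has efficiency $\theta_1(g)$ under (F), and also under (I) when there is no competing event. With (\ref{fam2}) it has efficiency $\theta_2(g)$ under (I). With (\ref{fam3}), in the setting of part 2 of Theorem~\ref{thm2}, it has efficiency tending to $\theta_3(a)$ as $\eta\to0$.
\end{theorem}

\subsection{Tests that exceed the bounds}
One can obtain more power by giving up (\ref{valid}), as the log-rank test does. The following result, which assumes no validity of any kind, describes the consequence.

\begin{theorem}\label{thm5}
In any setting of Theorem~\ref{thm1}, or in part 1 of Theorem~\ref{thm2}, suppose that a test has efficiency $\theta>\theta^\star$. Then there is an $\varepsilon>0$ with the following property. For every $p<1$ and all sufficiently large $n$, there are laws $Q_0,Q_1,\ldots,Q_M=Q_0$ in $\cP_\varepsilon$, with $M=O(\sqrt n)$, and $G_1,\ldots,G_M\in\cG_g$ such that
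\[
\Psi_n(Q_{i-1},Q_i,G_i)\ge p,\qquad i=1,\ldots,M .
\]
\end{theorem}

Each trial in the cycle is likely to find the new treatment better than the previous one, yet the last treatment is the original control. This happens even when $g=1$, so it is not caused by censoring. The theorem also shows that the upper bounds hold for any notion of superiority that has no cycles, such as a partial order on a vector of features.

\subsection{Implications for trial design}
Table~\ref{tab1} evaluates the constants.

\begin{table}[ht]
\centering
\begin{tabular}{cccc@{\qquad\qquad}cc}
\toprule
$g$ & $1-e^{-x_g}$ & $1/\theta_1(g)$ & $1/\theta_2(g)$ & $a$ & $1/\theta_3(a)$\\
\midrule
1.0 & 0.80 & 1.54 & 4.00 & 0.50 & 1.01\\
0.8 & 0.77 & 1.64 & 4.02 & 0.80 & 1.05\\
0.5 & 0.69 & 1.93 & 4.25 & 0.95 & 1.17\\
0.2 & 0.55 & 3.03 & 5.48 & 0.99 & 1.32\\
\bottomrule
\end{tabular}
\caption{Smallest sample size inflation factors that guarantee the planned power for a marginal estimand. Left: unrestricted baselines with $G(\tau)\ge g$. Right: complete follow-up with event probability close to $a$.}
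\label{tab1}
\end{table}

Consider a balanced trial with complete follow-up, one-sided level $0.025$ and power $0.9$ at a ratio of $0.75$. The standard formula calls for 508 events. Treating this alternative as local gives the following conclusions.
\begin{enumerate}
\item Under proportional hazards or the Fine-Gray model, a guarantee over all baselines requires about 784 events, however the feature is chosen.
\item A reliable planning value for the event probability removes most of this cost. With $a=0.8$, close to the placebo incidence in the breast cancer trial analysed by \citet{Buehler2024}, about 534 events suffice for every shape of the baseline.
\item If treatment acts on a cause-specific intensity and nothing is assumed about the competing event, about 2030 events are required. No fixed inflation factor suffices if the estimand is based on the CIF alone.
\end{enumerate}

\section{Discussion}\label{sec5}
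A comparison of marginal features cannot in general retain the power of an intensity-based analysis, and the worst-case loss is determined by the position of the target transition in the multistate diagram. This gives a quantitative reason for the recommendation of \citet{Buehler2024} that marginal primary analyses be accompanied by intensity-based ones. An effect that is clear in an intensity may be poorly reflected in the chosen feature, and no choice made in advance excludes this possibility.

The results are asymptotic and minimax. The least favourable baselines vary strongly over time, and those for competing risks have a rare target event and a common competing event. At a particular smooth baseline a conventional feature may do much better, as \citet{Tian2018} and \citet{Meng2026} show for survival data. Clinical relevance should still guide the choice of estimand, and the bounds show how much any choice can guarantee.

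We have not determined the exact constants when the event probability is specified and follow-up is incomplete, when the competing intensity is bounded, or when efficiency is measured against an effect on several transitions. The last case includes recurrent events with a terminal event. Adjustment for baseline covariates also remains to be studied.

\appendix

\section{Proof of the upper bounds and of Theorems \ref{thm3} and \ref{thm5}}\label{appA}
\subsection{Loops of processes}
An \emph{arc} is a family $(P_s,G_s)$, indexed by a compact interval, with $G_s\in\cG_g$ and intensities $\lambda^s_{kl}(t)=\lambda^\circ_{kl}(t)\exp\{b^s_{kl}(t)\}$. The functions $\lambda^\circ_{kl}$ are integrable and may vanish, and the target transition has positive probability. We require $s\mapsto b^s$ to be continuously differentiable as a map into the bounded functions with the supremum norm. A dot denotes $\partial/\partial s$.

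Let $\gamma_{kl}$ equal $1$ for the target transition and $0$ otherwise. The \emph{cost} at $s$ is
\begin{equation}\label{cost}
\cC(s)=\sum_{k,l}\int_0^\tau\{\dot b^s_{kl}(t)-\gamma_{kl}\}^2\,G_s(t)\,P_s\{Z(t)=k\}\,\lambda^s_{kl}(t)\,dt .
\end{equation}
This is the squared distance, in Fisher information, between the velocity of the arc and the direction in which the target intensity is scaled. A \emph{loop} is a finite cyclic sequence of arcs, each starting at the law where the preceding one ends. Its \emph{ratio} is the supremum of $\cC(s)/I(s)$, where $I(s)=I(P_s,G_s)$. By compactness a loop lies in some $\cP_{2\varepsilon}$, and $I(s)\ge g\varepsilon$ along it.

\begin{lemma}\label{lem1}
Suppose that an arc has $\cC(s)\le\theta' I(s)$ throughout, and that a test has efficiency $\theta>\theta'$ under (I). Given $h>0$, cut the arc into equal steps $[s,s+\Delta]$ with $\Delta\sim h/\sqrt n$. Then there is a $\kappa>0$, not depending on $h$, such that
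\[
\liminf_{n\to\infty}\ \min_{\text{steps}}\ \Psi_n(P_{s+\Delta},P_s,G_s)\ge\Phi(\kappa h-z).
\]
\end{lemma}

\begin{proof}
Choose one step for each $n$. Pass to a subsequence along which $I(s)$, $\cC(s)$ and the rejection probability converge, to $I$, $\cC$ and $p$ respectively. Put $\delta=h/\sqrt n$ and $v=\dot b^s-\gamma$. Define laws $P_0'$ and $P_1'$ by the log multipliers
\[
b^{s+\Delta}-\pi_1\delta v\qquad\text{and}\qquad b^{s+\Delta}-\pi_1\delta v-\delta\gamma=b^s+\pi_0\delta v+o(\delta).
\]
The remainder is uniform in $t$. The pair $(P_0',P_1')$ is an alternative of kind (I), and it lies in $\cP_\varepsilon$ for large $n$. By (\ref{eff}), its rejection probability under $G_s$ is at least $\Phi(h\sqrt{\theta\pi_0\pi_1I}-z)-o(1)$.

Compare this pair with $(P_{s+\Delta},P_s)$. If a patient's log intensities are changed by $\delta w_{kl}$, with $w$ bounded, the log likelihood ratio for that patient is
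\[
\delta\sum_{k,l}\int w_{kl}\,dM_{kl}-\frac{\delta^2}{2}\sum_{k,l}\int w_{kl}^2\,Y_k\,d\Lambda_{kl}+O(\delta^3).
\]
Here $M_{kl}$ and $Y_k$ are the patient's observed counting process martingales and at-risk indicators. The sums are bounded, because the diagram has no cycles and the cumulative intensities are bounded. By Lindeberg's theorem and the law of large numbers, the log likelihood ratio for the trial converges under $(P_{s+\Delta},P_s)$ to $N(-\sigma^2/2,\sigma^2)$, where
\[
\sigma^2=h^2(\pi_0\pi_1^2+\pi_1\pi_0^2)\,\cC\le h^2\pi_0\pi_1\theta'I .
\]
For such a sequence, the Neyman-Pearson lemma and Le Cam's third lemma bound the limiting rejection probability under $(P_0',P_1')$ by $\Phi\{\Phi^{-1}(p)+\sigma\}$ \citep[Chapters 6 and 15]{vdV1998}. Therefore
\[
\Phi^{-1}(p)\ge h\sqrt{\pi_0\pi_1I}\,\bigl(\sqrt\theta-\sqrt{\theta'}\bigr)-z .
\]
Take $\kappa=\sqrt{\pi_0\pi_1g\varepsilon}\,(\sqrt\theta-\sqrt{\theta'})$.
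\end{proof}

Suppose now that there is a loop with ratio $\theta'<\theta$. Its steps, taken in reverse order, form a cycle of $O(\sqrt n)$ laws. Choosing $h$ large gives the conclusion of Theorem~\ref{thm5}. Moreover, a feature cannot strictly improve at every step of a cycle. Some step therefore belongs to the null hypothesis in (\ref{valid}), and its rejection probability exceeds $\omega$ in the limit. Hence $\theta^\star$ is at most the ratio of any loop.

The same argument applies to a restricted class of laws if the class contains the loop and the perturbations $P_0',P_1'$. It applies under (F) if the loop has no competing events, since $(P_0',P_1')$ then satisfies (F). It remains to construct loops whose ratios approach the stated constants.

\subsection{Periodic intensities on a time window}
We divide $[0,\tau]$ into consecutive \emph{windows}, in each of which only one intensity is positive. The cost is unchanged by rescaling time, so each window may be identified with $[0,1]$. The following lemma lets us prescribe the velocity on a window and still close the loop.

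\begin{lemma}\label{lem2}
Let $x(s)>0$ be continuous and periodic. Suppose that its period is divided into finitely many closed intervals, on each of which $x$ is smooth. Suppose that $x$ is constant on one of them, the \emph{reset interval}, of length $\ell$. On each other interval let $\beta_s(u)$, $0\le u\le x(s)$, be smooth in $(s,u)$ and satisfy $\int_0^{x(s)}\beta_s(u)\,du=\dot x(s)$.

Then there is a continuous periodic family of positive intensities $\lambda_s=e^{b^s}$ on the window, smooth on each interval, whose cumulative intensities satisfy $\Lambda_s(1)=x(s)$. Outside the reset interval $\dot b^s(t)=\beta_s\{\Lambda_s(t)\}$. On the reset interval
\[
\int(\dot b^s)^2\lambda_s\,dt\le10x/\ell^2,\qquad\text{and}\qquad\int(\dot b^s-1)^2\lambda_s\,dt\le11x\quad\text{if }\ell=1 .
\]
\end{lemma}

\begin{proof}
Start with a constant intensity at the end of the reset interval, and solve
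\[
\dot\Lambda_s(t)=\int_0^{\Lambda_s(t)}\beta_s(u)\,du
\]
for each $t$. Both $0$ and $x(s)$ solve this equation, so its flow makes $\Lambda_s$ a diffeomorphism from $[0,1]$ onto $[0,x(s)]$. Differentiating in $t$ gives $\dot b^s=\beta_s(\Lambda_s)$.

At the start of the next reset interval, $\sqrt{\lambda_s/x}$ is a positive unit vector in $L^2[0,1]$. Join it to the constant function $1$ along the great circle, at constant speed. The functions on this path are positive and the angle is at most a right angle. Hence $\int\dot b^2\lambda=4\int(\partial_s\sqrt\lambda)^2\le10x/\ell^2$. The last bound follows because $\int\dot b\lambda=\dot x=0$.
\end{proof}

We use two standard windows. Their costs below are stated per unit probability of being at risk at the start of the window, without censoring.

A \emph{holding window} carries the target intensity with constant total $L$ and has $\beta(u)=1-Le^u/(e^L-1)$. Its cost is
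\[
\int_0^L(\beta-1)^2e^{-u}\,du=\rho_L,\qquad \rho_L=\frac{L^2}{e^L-1},
\]
except during its reset. The reset has length $1$ unless stated otherwise, and then costs at most $11L$.

A \emph{splitting window} carries a non-target intensity $(1-R)/\{1-(1-R)t\}$, so that a patient stays in the current state with probability $R=R(s)\in(0,1)$. Direct integration shows that its cost is $\dot R^2/\{R(1-R)\}$.

In the constructions below, all unspecified intensities are zero, and $\alpha,\eta>0$ are small parameters.

\subsection{A single event and the Fine-Gray model}
Take two windows for the target transition, with totals $x$ and $L-x$. Let $x$ decrease from $L-\eta$ to $\eta$ with $\dot x=-\alpha x(L-x)/L$, and pause for one unit of $s$ to reset the first window. Then let $x$ return with $\dot x=\alpha x(L-x)/L$, and pause for one unit to reset the second window.

Let $H_x(u)\in[g,1]$ be smooth in $(x,u)$ and nonincreasing in $u$. Set $G_s(t)=H_x(u)$, where $u$ is the cumulative intensity from time $0$ to $t$, and put $q(u)=e^u/H_x(u)$. Apply Lemma~\ref{lem2} to each window, with
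\[
\dot b=1-\frac{(x-\dot x)\,q(u)}{\int_0^xq}\quad(u<x),\qquad
\dot b=1-\frac{(L-x+\dot x)\,q(u)}{\int_x^Lq}\quad(u>x).
\]
These expressions integrate to $\dot x$ and $-\dot x$, as required. The two windows cost $(x-\dot x)^2/\int_0^xq$ and $(L-x+\dot x)^2/\int_x^Lq$, and a window being reset costs at most $11\eta$. Since $|\dot x|\le\alpha\min(x,L-x)$, the ratio of the loop is at most
\begin{equation}\label{ratioA}
(1+\alpha)^2\sup_{\eta\le x\le L-\eta}\ \frac{x^2/\int_0^xq+(L-x)^2/\int_x^Lq}{\int_0^Le^{-u}H_x(u)\,du}+\frac{11\eta}{g(1-e^{-L})} .
\end{equation}
Take $H\equiv1$ and $L=-\log(1-a)$, and let $\alpha,\eta\to0$. This gives $\theta_3(a)$. Since $F_1(\tau)=a$ throughout the loop, the upper bound in part 2 of Theorem~\ref{thm2} follows.

For unrestricted laws consider the step function
\[
H_x(u)=g+(1-g)\one\{u<\nu(x)\},\qquad \nu(x)=\max\{0,\tfrac12\log(e^x-g)\}\le x .
\]
Mollifying in $(x,u)$ preserves its range and its monotonicity in $u$. Since $\nu$ is continuous, it also approximates the integrals in (\ref{ratioA}) uniformly in $x$. For the step function itself,
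\[
\int_0^x\frac{e^u}{H_x(u)}\,du\int_0^\infty e^{-u}H_x(u)\,du=
\begin{cases}
\bigl(\sqrt{e^x-g}-1+g\bigr)^2/g, & x\ge\log(1+g),\\
e^x-1, & x\le\log(1+g).
\end{cases}
\]
The function $x^2/(e^x-1)$ increases on $(0,\log2]$, so $x^2$ divided by this product never exceeds $\theta_1(g)$. In addition,
\[
\frac{(L-x)^2}{\int_x^Lq}\le\frac{(L-x)^2}{e^L-e^x}\le L(1+L)e^{-L},\qquad
\int_0^Le^{-u}H_x\ge\Bigl(1-\frac{e^{-L}}{g}\Bigr)\int_0^\infty e^{-u}H_x .
\]
Choose $L$ large, then $\alpha$ and $\eta$ small, and then a close smooth approximation to $H_x$. The ratio is then at most $\theta_1(g)$ plus an arbitrarily small amount. This proves the upper bounds in part 1 of Theorems~\ref{thm1} and \ref{thm2}.

\subsection{A competing risk}
Take three windows in the following order: a target window with total $x(s)$, a splitting window for a competing event with parameter $R(s)$, and a holding window with total $L$. Both $x$ and $R$ will be at most $\eta$.

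Let $H:[0,1]\to[g,1]$ be smooth and nonincreasing, and put $A=\int_0^11/H$ and $B=\int_0^1H$. On the first window let $G_s=H(u/x)$, where $u$ is the cumulative intensity. On the other two let $G_s=g$. Write $v_1=\dot x/x$, $v_2=\dot R/R$ and $y=R/x$, and on the first window take
\[
\beta_s(u)=1-\frac{1-v_1}{A\,H(u/x)} .
\]
Outside the resets, the three windows cost at most $x(1-v_1)^2/A$, $gRv_2^2/(1-R)$ and $gR\rho_L$. Also $I(s)\ge e^{-\eta}(1-e^{-L})\,x(B+gy)$. Apart from a factor $e^\eta/\{(1-\eta)(1-e^{-L})\}$, the ratio is therefore at most $\rho_L$ plus
\begin{equation}\label{ratioB}
\frac{(1-v_1)^2/A+gy\,v_2^2}{B+gy} .
\end{equation}
Fix a large $K$, start from $y=1/K$, and proceed in four stages.
\begin{enumerate}
\item Take $1-v_1=(1+\alpha)Agy/(1+Agy)$ and $v_2=(1+\alpha)/(1+Agy)$. Then $\dot y/y=v_2-v_1=\alpha$, and we continue until $y=K$. By the Cauchy-Schwarz inequality, (\ref{ratioB}) equals
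\[
\frac{(1+\alpha)^2}{\{A+1/(gy)\}(B+gy)}\le\frac{(1+\alpha)^2}{(1+\sqrt{AB})^2} .
\]
\item Hold $x$ and $R$ fixed for one unit and reset the first window. The term (\ref{ratioB}) is replaced by one that is at most $11/(gK)$.
\item Take $v_1=v_2=-\alpha$ until $R$, which increased in stage 1, returns to its initial value. Here (\ref{ratioB}) is at most $(1+\alpha)^2/(gK)+\alpha^2$.
\item Take $v_1=1$ and $v_2=0$ until $y=1/K$, so that (\ref{ratioB}) vanishes. Reset the holding window during the last unit of this stage. There $y\le e/K$ and $B\ge g$, so the reset adds at most $11Le/K$.
\end{enumerate}
At the end $R$ and $y$, and hence $x$, have their initial values. By Lemma~\ref{lem2} we have a loop. The velocities depend on $(x,R)$ only through $y$, so multiplying $x$ and $R$ by a common small constant makes both at most $\eta$ throughout.

Now let $\eta\to0$, $K\to\infty$, $L\to\infty$ and $\alpha\to0$, in that order. The bound on the ratio tends to $(1+\sqrt{AB})^{-2}$. Finally let $H$ approach the function equal to $1$ on $[0,1/2)$ and to $g$ on $[1/2,1]$. Then $AB\to(1+g)^2/(4g)$, and $(1+\sqrt{AB})^{-2}\to\theta_2(g)$. This proves the upper bound in part 2 of Theorem~\ref{thm1}.

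\subsection{A transition out of an intermediate state}
Let the target start from $k\ne0$, and choose a path from $0$ to $k$ with last step $k'\to k$. Take $G\equiv1$. Use fixed initial windows, if needed, to bring a patient to $k'$ with probability $q_0>0$. Follow them by four windows: a splitting window for $k'\to k$ with transition probability $p(s)$, a holding window, a fixed window for $k'\to k$ with transition probability $1/2$, and a second holding window. Both holding windows have total $L$.

The probabilities of being in state $k$ at the start of the two holding windows are
\[
q_0p\qquad\text{and}\qquad q_0\{pe^{-L}+(1-p)/2\},
\]
so $I(s)\ge q_0(1-e^{-L})/2$. Move $p$ from $\eta$ to $1-\eta$ and back, with $|\dot p|=\alpha\sqrt{p(1-p)}$. Pause at $p=\eta$ to reset the first holding window, and at $p=1-\eta$ to reset the second. The cost is always at most
\[
q_0\{\alpha^2+2\rho_L+11L(e^{-L}+\eta)\}.
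\]
The ratio can therefore be made arbitrarily small, which proves part 3 of Theorem~\ref{thm1}.

\subsection{Features of the cumulative incidence function}
If $\phi$ depends only on $F_1$, the argument after Lemma~\ref{lem1} requires only that consecutive arcs have the same $F_1$ where they meet. Take $G\equiv1$, a splitting window for the competing event with $R\le\eta$, and then a holding window with intensity $\lambda_s=e^{b^s}$. On the second window $F_1=R(1-e^{-\Lambda_s})$, and $I(s)=R(1-e^{-L})$.

On the first arc take $\dot R/R=-\alpha$ for a duration $\ell/\alpha$. The cost is at most $R\{\alpha^2/(1-\eta)+\rho_L\}$.

Next take $\dot R/R=1$ for a duration $\ell$, and use this whole interval to reset $\lambda_s$. This returns $F_1$ to its initial value. For the second arc we use the laws that have these same functions $F_1$ but \emph{no competing events}. Their target intensity is $\widetilde\lambda_s=R\lambda_se^{-\Lambda_s}/(1-F_1)$, so
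\[
\partial_s\log\widetilde\lambda_s-1=\dot b^s-\dot\Lambda_s+\dot F_1/(1-F_1).
\]
Lemma~\ref{lem2} and the Cauchy-Schwarz inequality give $|\dot\Lambda_s|\le4L/\ell$, and hence $|\dot F_1|\le\eta(1+4L/\ell)$. The cost is the integral of the square of the last display with respect to $F_1$, so it is at most
\[
3R\Bigl\{\frac{10L+16L^2}{\ell^2}+\frac{\eta^2(1+4L/\ell)^2}{(1-\eta)^2}\Bigr\}.
\]
Choose $L$ large, then $\ell$ large and $\alpha,\eta$ small, scaling $R$ so that $R\le\eta$ throughout. The ratio is then arbitrarily small on both arcs. This proves part 3 of Theorem~\ref{thm2}.

\subsection{Proof of Theorem \ref{thm3}}
Divide $[0,\tau]$ into three intervals on each of which the target intensity of $P^\circ$ has a positive integral. Multiply that intensity by a constant on each interval, and let $x_1,x_2,x_3$ be the resulting integrals. The probabilities of observing the target transition in the three intervals have the form
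\[
w_1=x_1f_1(x_1),\qquad w_2=e^{-x_1}x_2f_2(x_2),\qquad w_3=e^{-x_1-x_2}x_3f_3(x_3),
\]
with each $f_i$ smooth and positive. The one-form $\vartheta=\sum_iw_i\,d\log x_i$ satisfies
\[
\vartheta\wedge d\vartheta=-f_1f_3\,e^{-x_1-x_2}\,dx_1\wedge dx_2\wedge dx_3\ne0 .
\]
By Darboux's theorem \citep[Theorem 2.5.1]{Geiges2008}, such a form can be written as $dy_3+y_1dy_2-y_2dy_1$ in local coordinates centred at $P^\circ$. On a small circle about the origin in the plane $y_3=0$, traversed anticlockwise, $\vartheta$ is strictly positive on the tangent vector. Take the circle small enough to lie strictly inside the permitted class.

Let $v_i=\dot x_i/x_i$ along this circle, and then multiply the speed by a constant $c>0$. The cost becomes
\[
\sum_iw_i(cv_i-1)^2=I(s)-2c\sum_iw_iv_i+c^2\sum_iw_iv_i^2 .
\]
Since $\sum_iw_iv_i$ is bounded away from zero, the ratio is less than $1$ for small $c$. Only the target intensity varies, so the perturbations in Lemma~\ref{lem1} also lie in the class for large $n$. Hence $\theta^\star<1$. \qed

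\section{Proof of Theorem \ref{thm4}}\label{appB}
Theorem~\ref{thm4} supplies the lower bounds in Theorems~\ref{thm1} and \ref{thm2}. To prove uniformity, we argue along an arbitrary sequence of laws in $\cP_\varepsilon$ and censoring distributions in $\cG_g$, passing to subsequences when needed. Write $\mu_j=\mu_{P_j}$ and $r_0=\phi(P_0)$.

\subsection{Level and local power}
Consider one arm. The function $m$ in (\ref{V}) is continuous and satisfies $dm=-\sum_k\{\xi(u,k)-m\}\,d\Lambda_{0k}$. The expression $\sum_k\int_0^u\xi(t,k)\,d\widehat F_k(t)+\widehat S(u)m(u)$ equals $\mu=\E\xi$ at $u=0$ and equals its estimate $\widehat\mu$ at $u=\tau$. Differentiating it gives the Duhamel identity
\begin{equation}\label{duhamel}
\widehat\mu-\mu=\sum_k\int_0^\tau\widehat S(u^-)\{\xi(u,k)-m(u)\}\,d(\widehat\Lambda_{0k}-\Lambda_{0k})(u),
\end{equation}
where $\widehat\Lambda_{0k}$ is the Nelson-Aalen estimator.

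By the Dvoretzky-Kiefer-Wolfowitz inequality, $Y(u)/n_j-S(u)G(u^-)\to0$ uniformly in probability. Since $SG\ge ge^{-1/\varepsilon}$, we may stop the process when $Y/n_j$ falls below half this bound, which changes it with probability tending to zero. After stopping, $\widehat\Lambda_{0k}-\Lambda_{0k}$ are orthogonal martingales with predictable variations $\int d\Lambda_{0k}/Y$. Doob's inequality shows that $\widehat\Lambda_{0k}$, and hence $\widehat S$ and $\widehat F_k$, are uniformly consistent. The integrands in (\ref{V}) have uniformly bounded variation over each of our families, so $\sup_r|\widehat V_j(r)-V_j(\xi_r)|\to0$ in probability.

Now $\sqrt{n_j}$ times (\ref{duhamel}) is the terminal value of a martingale. Its jumps are $O(n^{-1/2})$ and its predictable variation is $V(\xi)+o_p(1)$. By Rebolledo's central limit theorem \citep[Section II.5]{Andersen1993}, it is asymptotically normal with variance $V(\xi)$. The identity $\Var\xi=\sum_k\int\{\xi(u,k)-m(u)\}^2dF_k(u)$ shows that its variance is at most a constant multiple of $\Var\xi$, and that
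\begin{equation}\label{Vbounds}
\Var\xi\le V(\xi)\le\Var\xi/g .
\end{equation}

Under $P_0$, the variance of $\xi_{r_0}$ is bounded away from zero. For (\ref{fam1}) and (\ref{fam2}) it is at least $F_1(t_{r_0})\ge\min(\varepsilon,c^\star e^{-1/\varepsilon})$. For (\ref{fam3}) it is close to $a\theta_3(a)$, as shown below.

\paragraph{Level.} If $\phi(P_1)\le\phi(P_0)$, then $\mu_1(r_0)\ge0=\mu_0(r_0)$. With probability tending to one $r_0\in\widehat J$, and rejection then requires (\ref{test}) to hold at $r_0$. By the central limit theorem just proved, this has limiting probability at most $\omega$.

\paragraph{Power.} Under the alternatives in the theorem, $\sup_r|\mu_0(r)-\mu_1(r)|=O(n^{-1/2})$. Let $J=\{r:|\mu_0(r)|\le2n^{-1/3}\}$. Since $\widehat\mu_0$ is monotone, its accuracy at the endpoints of $J$ gives $\widehat J\subset J$ with probability tending to one. Since $\xi_r$ is bounded and monotone in $r$,
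\begin{equation}\label{L2}
\sup_{r\in J}\E_{P_j}(\xi_r-\xi_{r_0})^2=O(n^{-1/3}),\qquad j=0,1 .
\end{equation}
Choose $O(n^{1/4})$ points of $J$, including its endpoints, between which $\mu_j$ increases by at most $n^{-7/12}$. Apply Chebyshev's inequality to (\ref{duhamel}) with $\xi=\xi_r-\xi_{r_0}$ at these points. The union bound is of order $n^{1/4-1/3}$. Monotonicity of $\widehat\mu_j$ and $\mu_j$ between the points then gives
\[
\sup_{r\in J}\sqrt n\,\bigl|(\widehat\mu_j-\mu_j)(r)-(\widehat\mu_j-\mu_j)(r_0)\bigr|\to0\quad\text{in probability.}
\]

Under (I), identity (\ref{duhamel}) with $P_1$ in place of the estimated law gives, uniformly in $r$,
\[
\mu_0(r)-\mu_1(r)=\frac{h}{\sqrt n}D(\xi_r)+O(n^{-1}),\qquad D(\xi)=\int_0^\tau\{\xi(u,1)-m(u)\}\,dF_1(u).
\]
The functional $D$ is linear and $D(\xi)^2\le\Var\xi$. By (\ref{Vbounds}) and (\ref{L2}), both $D(\xi_r)$ and $V_j(\xi_r)$ are constant on $J$ up to $o(1)$. The power is therefore
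\[
\Phi\bigl\{hD\,(V_0/\pi_0+V_1/\pi_1)^{-1/2}-z\bigr\}+o(1),
\]
with all quantities evaluated at $\xi_{r_0}$. Under (I) we have $V_1=V_0+o(1)$.

Under (F), the functions (\ref{fam1}) and (\ref{fam3}) depend only on $N_1$. The same expansion holds with $D$ computed for the two-state process $N_1$, whose cumulative intensity is $\Gamma$. The variance for this process is an upper bound for (\ref{V}). Indeed, integration by parts gives
\[
V(\xi)=\frac{\Var\xi}{G(0)}+\int_{(0,\tau]}\E\{\Var(\xi\mid\text{history up to }u)\}\,d\Bigl\{\frac1{G(u)}\Bigr\},
\]
and using only the history of $N_1$ can only increase the integrand. This upper bound depends only on $F_1$ and $G$, so it is the same in the two arms up to $o(1)$.

In each case it now suffices to show that $D>0$ and to bound $D^2/(VI)$ from below under $P_0$. Under (F), $V$ denotes the two-state variance from here on.

\subsection{The quantile of the cumulative incidence function}
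We first show that every nonincreasing $H:[0,\infty)\to[g,1]$ satisfies
\begin{equation}\label{kant}
\int_0^x\frac{e^u}{H(u)}\,du\int_0^\infty e^{-u}H(u)\,du\le\frac{\bigl(\sqrt{e^x-g}-1+g\bigr)^2}{g},\qquad x>0 .
\end{equation}
Replacing $H(u)$ by $gH\{\min(u,x)\}/H(x)$ cannot decrease the left side. We may therefore assume that $H(u)=g+(1-g)\Pr(U>u)$ for a random variable $U\in[0,x]$. Let $w=\E e^U\ge1$. Convexity of $1/H$ bounds the first integral by $\{e^x-g-(1-g)w\}/g$, and Jensen's inequality bounds the second by $1-(1-g)/w$. The product of these bounds is
\[
\frac1g\Bigl\{e^x-g+(1-g)^2-(1-g)\Bigl(w+\frac{e^x-g}{w}\Bigr)\Bigr\}.
\]
Since $w+(e^x-g)/w\ge2\sqrt{e^x-g}$, inequality (\ref{kant}) follows.

Now consider (\ref{fam1}), and let $t=t_{r_0}$ and $x=\Gamma(t)$. The equation $\mu_0(r_0)=0$ gives $1+c_{r_0}=e^x$. For the two-state process, $\xi(u,1)-m(u)$ equals $e^{\Gamma(u)}$ for $u\le t$ and vanishes afterwards. With $H=G\circ\Gamma^{-1}$ we obtain
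\[
D=x,\qquad V=\int_0^x\frac{e^u}{H(u)}\,du,\qquad I=\int_0^{\Gamma(\tau)}e^{-u}H(u)\,du .
\]
If $x=x_g$, then (\ref{kant}) gives $D^2/(VI)\ge\theta_1(g)$. Otherwise $t=\tau$ and $x<x_g$, and
\[
\frac{VI}{D^2}=\iint_{0<w'<w<1}\Bigl(y+\frac1y\Bigr)\,dw'\,dw,\qquad y=e^{x(w-w')}\frac{H(xw')}{H(xw)}\ge1 .
\]
Replacing $x$ by $x_g$ in the exponent increases this integral. The result is at most $1/\theta_1(g)$, by (\ref{kant}) applied at $x_g$ to the function $u\mapsto H(ux/x_g)$.

\subsection{The ratio of cumulative incidence to event-free survival}
Consider (\ref{fam2}), and write $t=t_{r_0}$, $c=c_{r_0}\le\sqrt g$ and $f=F_1(t)=cS(t)$. Put $O(u)=F_1(u)/S(u)$. For $u\le t$ we have $\xi(u,1)=1$, $\xi(u,2)=0$ and $m(u)=-O(u)$. For $u>t$ we have $\xi(u,k)=m(u)=-c$. Hence $D=\int_0^t(1+O)\,dF_1\ge f$.

Since $d(F_1^2/S)=(2O+O^2)\,dF_1+O^2dF_2$ is a nonnegative measure,
\[
V=\int_0^t\frac{(1+O)^2dF_1+O^2dF_2}{G}=\int_0^t\frac{dF_1+d(F_1^2/S)}{G}\le\int_0^t\frac{dF_1}{G}+\frac{\sqrt g\,f}{G(t)} .
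\]
If $t<\tau$ then $c=\sqrt g$, and the probability of observing a target event after $t$ is at most $G(t)S(t)=G(t)f/\sqrt g$. If $t=\tau$ that probability is zero. In both cases
\[
I\le\int_0^tG\,dF_1+\frac{G(t)f}{\sqrt g} .
\]
The product of these two bounds is unchanged when $G$ is multiplied by $g/G(t)$. We may thus assume that $G(t)=g$ and $g\le G\le1$ on $[0,t]$. Let $\langle\cdot\rangle$ denote the average with respect to $dF_1/f$ on $[0,t]$. As in the usual proof of the Kantorovich inequality, we use $G+g/G\le1+g$ to obtain
\[
\frac{gVI}{f^2}\le\bigl(\langle g/G\rangle+\sqrt g\bigr)\bigl(\langle G\rangle+\sqrt g\bigr)\le\Bigl(\frac{1+g+2\sqrt g}{2}\Bigr)^2=\frac{(1+\sqrt g)^4}{4} .
\]
Therefore $D^2/(VI)\ge\theta_2(g)$.

\subsection{A specified event probability}
Consider (\ref{fam3}) with $G\equiv1$, and suppose first that $F_1(\tau)=a$. Then $\mu_0(0)<0<\mu_0(\tau)$, and the zero occurs where $\Gamma(r_0)=x$. At that point $\xi_{r_0}$ is the conditional mean of the score for scaling $\Gamma$, given the three-category outcome in (\ref{fam3}). Since $D$ is the covariance of $\xi_{r_0}$ with that score, $D=V=\Var\xi_{r_0}$.

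This variance is the Fisher information in the grouped outcome. It is the sum of two binomial contributions,
\[
\frac{x^2}{e^x-1}+e^{-x}\frac{(L-x)^2}{e^{L-x}-1}=a\,\theta_3(a).
\]
The maximum in (\ref{theta3}) is attained in the interior, because three categories carry strictly more information than the two obtained at $x=0$ or $x=L$. Since $I=a$, we have $D^2/(VI)=\theta_3(a)$.

In general $\mu_0(0)$, $\mu_0(\tau)$, $F_1(r_0)$, $D$, $V$ and $I$ are continuous functions of $F_1(\tau)$ alone. For small $\eta$ the zero therefore exists for every law in the class, and $D^2/(VI)\to\theta_3(a)$ uniformly as $\eta\to0$. \qed

\end{document}
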